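# The hyperbolic Symanzik polynomials from one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurau and Rivasseau expressed the amplitudes of the Grosse–Wulkenhaar model through two polynomials, $HU$ and $HV$. They proved positivity and found the leading terms, which give the power counting. We give a short, self-contained proof of these results. We treat the hypermomentum of a vertex as a fifth position, and write each position as a sum of two neighbouring new variables. The Gaussian determinant then expands into determinants $\det(1-\Pi)$, where $\Pi$ is a signed permutation whose cycles are the faces of a subgraph. This evaluates every coefficient of both polynomials, without induction or graph moves.

## 1. Previous results and what is new

Gurau and Rivasseau [GR] prove positivity by Grassmann integration. They compute the leading Pfaffians by contracting a spanning tree and then lowering the genus step by step with a "third Filk move". For $HV$ they use a further Grassmann computation and an auxiliary graph. Vertices with two opposite external legs need a separate discussion, part of which is left to the reader. Rivasseau and Tanasă [RT] extended the method to covariant models.

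The strongest known result is due to Krajewski, Rivasseau and Vignes-Tourneret [KRV], who evaluated both polynomials completely. They construct a ribbon graph polynomial with a four-term reduction relation, study it under partial duality, and identify the hyperbolic polynomials as its evaluations.

For the leading terms of $HU$ alone, one can contract a tree and replace the third Filk move by a known theorem. The signed intersection matrix of a one-vertex ribbon graph has determinant $1$ if there is one face, and $0$ otherwise. This is the matrix–quasi-tree theorem [B, MMN]. The recent short derivation [W] uses Bouchet's unimodularity theorem and the Cohn–Lempel equality. One can also argue with the intersection form of the surface; see [Gh] for the version modulo 2. These routes shorten one step of [GR] and leave the others in place.

**What is new is the proof.** The calculation in Section 3 uses only multilinearity and the determinant and adjugate of a signed cycle. It treats $HU$ and $HV$ together, for rooted and unrooted graphs, with no exceptional vertices. It yields the complete evaluation (Theorem 2), from which the results of [GR] (Theorem 1) are read off in Section 4. Theorem 2 is the evaluation of [KRV] for quartic graphs in different notation, and we do not claim the formula as new.

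Our substitution is modelled on a classical fact of Weyl calculus: the phase of a Moyal product is the area of a polygon with prescribed side midpoints [O].

## 2. Setting and statements

### The amplitude

Let $G$ be a connected four-valent ribbon graph. It has $n$ vertices, a set $\mathcal L$ of $L\ge1$ lines, $N$ external legs, and $F$ faces, of which $b$ are broken by external legs. Its genus $g$ satisfies $n-L+F=2-2g$, and $L=2n-N/2$.

The corners of each vertex are numbered $1,2,3,4$ in cyclic order. As in [GR], $G$ is *orientable* if every line joins an odd corner to an even corner.

Let $D$ be even. Each corner $i$ carries a position $x_i\in\mathbb R^D$, and each vertex $\nu$ carries a hypermomentum $p_\nu\in\mathbb R^D$. For a line $l$ with ends $i,j$, write
$$x_i=v_l+u_l,\qquad x_j=v_l-u_l .$$
The *canonical* amplitude integrates all $m=n$ hypermomenta. The *rooted* amplitude integrates $m=n-1$ of them and leaves that of a root vertex fixed.

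Put $t_l=\tanh(\alpha_l/2)$, $c_l=1/t_l$ and $s=(4\theta\Omega)^{-1}>0$. Let $\sigma$ be block diagonal with $D/2$ Pauli blocks $\sigma_y$, so that $\sigma$ is imaginary, $\sigma^t=-\sigma$ and $\sigma^2=1$. Up to a constant, the amplitude is
$$\mathcal A=\int\prod_l d\alpha_l\Big(\frac{1-t_l^2}{t_l}\Big)^{D/2}\int du\,dv\,dp\;e^{-\frac\Omega2\mathcal Q},$$
$$\mathcal Q=\sum_l\big(c_lu_l^2+t_lv_l^2\big)+\sum_\nu\Big[s\sum_{i,j=1}^4W_{ij}\,x_i\cdot\sigma x_j+2\sum_{i=1}^4(-1)^{i+1}x_i\cdot\sigma p_\nu\Big].\tag{1}$$
Here $W_{ij}=(-1)^{i+j+1}\operatorname{sgn}(j-i)$, and the inner sums run over the corners of $\nu$. We use the rescaled variables of [GR, §2.3] and the normalization of the matrices in [GR, §3].

The matrix of $\mathcal Q$ has the form
$$M\otimes\tfrac{1+\sigma}2+M^t\otimes\tfrac{1-\sigma}2,$$
where $M$ is a real diagonal matrix plus a real antisymmetric matrix. The block of $M$ on the integrated variables is the matrix $A+B$ of [GR], with $A=\operatorname{diag}(c,t,0)$ and $B$ antisymmetric. We check in Section 3 that it is invertible.

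Let $\Delta=\det(A+B)$. Let $\Sigma$ be the Schur complement of $A+B$ in $M$, and put $\Sigma^\pm=(\Sigma\pm\Sigma^t)/2$. The external variables $x_e$ are the external positions and, in the rooted case, $-p_{\rm root}/s$.

The matrices $(1\pm\sigma)/2$ are complementary projections of rank $D/2$. So the Gaussian integral, defined by inserting $e^{-\delta|p|^2}$ and letting $\delta\downarrow0$, is a constant times $\Delta^{-D/2}e^{-\Omega q/2}$, where
$$q=\sum_{e,e'}x_e\cdot\big(\Sigma^+_{ee'}+\Sigma^-_{ee'}\sigma\big)x_{e'} .$$
Define $HU=\Delta\prod_lt_l$ and $HV=HU\cdot q$. This gives the parametric representation
$$\mathcal A=\text{const}\int\prod_l d\alpha_l\,(1-t_l^2)^{D/2}\;HU^{-D/2}\,e^{-\frac\Omega2 HV/HU}.$$

### The theorem of Gurau and Rivasseau

For $I,J\subseteq\mathcal L$, write $t^J=\prod_{l\in J}t_l$ and $c^I=\prod_{l\in I}c_l$. Delete from $B$ the rows and columns of the $u_l$ with $l\in I$ and of the $v_l$ with $l\in J$, and call the result $B_{\hat I\hat J}$. Let $n_{IJ}$ be its Pfaffian at $s=1$. This is an integer, and is zero if the size is odd.

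Put $k_J=|J|-F+1$. Euler's formula gives
$$2g-k_J=L-|J|-n+1.\tag{2}$$
Call $J$ *admissible* if the spanning ribbon subgraph $G-J$ has one face, that is, one boundary component. The *root face* is the face passing between corners 4 and 1 of the root vertex. Section 4 checks that these definitions match those of [GR].

**Theorem 1** ([GR]).

**(a) Positivity.** For every $G$, rooted or not, $HU$ and $HV$ are polynomials in $t$, and
$$HU=\sum_{I,J}s^{2L-m-|I|-|J|}\,n_{IJ}^2\;t^{\mathcal L\setminus I}t^J,\qquad 
\operatorname{Re}HV=\sum_{I,J}|Y_{IJ}|^2\;t^{\mathcal L\setminus I}t^J .$$
Each $Y_{IJ}$ is a real linear combination of the external variables, independent of $t$.

In the remaining parts, $G$ is rooted and orientable.

**(b) Leading terms of $HU$.** We have $n_{\mathcal LJ}^2=2^{2g-k_J}$ if $J$ is admissible, and $n_{\mathcal LJ}=0$ otherwise. Moreover,
$$HU\ \ge\sum_{J\text{ admissible}}(2s)^{2g-k_J}t^J\ \ge\ (2s)^{2g}\sum_{J\text{ dual spanning tree}}t^J .$$

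**(c) Leading terms of $HV$.** If $G-J$ has two faces, let $f_J$ be the one that is not the root face. Then
$$\operatorname{Re}HV\ \ge\sum_{G-J\text{ has two faces}}(2s)^{2g-k_J+1}\,t^J\,\Big|\sum_{e\in f_J}(-1)^ex_e\Big|^2 ,$$
where $(-1)^e$ is the parity of the corner $e$. The right side is exactly the contribution of $I=\mathcal L$.

**(d) Commutative limit.** At $s=0$, the sum over admissible sets in (b) and the sum in (c) are the two Symanzik polynomials, with momenta $(-1)^ex_e$.

**(e) Power counting.** Let $t_l=\lambda\tau_l$ with fixed $\tau_l>0$ and $\lambda\to0$. Then $HU$ has exact order $\lambda^{F-1}$. For $D=4$ and $N>0$, the parametric integrand with its measure, smeared with a Schwartz function of the external positions, is
$$O\big(\lambda^{4g+2(b-1)+(N-4)/2}\big)\,\frac{d\lambda}{\lambda}.$$

The exponent printed in [GR] is $2g+(b-1)+(N-4)/2$, which is at most ours. Their measure $d\lambda$ must be read as $d\lambda/\lambda$, since the planar bubble diverges logarithmically.

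### The complete formula

Give each vertex five *slots* $0,1,2,3,4$: its four corners, and a new slot $0$ between corners 4 and 1. Write $h^-$ for the cyclic predecessor of the slot $h$. The *external slots* are the external corners and, in the rooted case, slot $0$ of the root. They index the external variables.

A *state* is a pair $S=(I,J)$ of subsets of $\mathcal L$. In this state:

- the lines of the symmetric difference $I\triangle J$ are *kept*;
- the external slots and both ends of every line of $J$ are *marked*.

Put $\varepsilon_h=-1$ if $h$ is marked, and $\varepsilon_h=1$ otherwise. Define a permutation of the slots by
$$\pi(i)=j^-,\ \ \pi(j)=i^-\quad\text{for each kept line }\{i,j\},\qquad \pi(h)=h^-\quad\text{for all other slots}.$$
This is the usual rule for tracing boundaries. The cycles of $\pi$ are the faces of the spanning subgraph of kept lines; let $F_S$ be their number. A face is *odd* or *even* according to its number of marked slots.

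On an even face $f$ there are signs $\chi_h$ with $\chi_h=\varepsilon_h\chi_{\pi(h)}$, unique up to a common sign. Put $X_f=\sum_{e\in f}\chi_ex_e$, summed over the external slots of $f$.

For distinct slots $h,h'$ on one face, let $\varepsilon(h,h')$ be the product of the signs $\varepsilon$ along $\pi$ from $h$ (included) to $h'$ (excluded). Put $\Phi_S=\sum\varepsilon(e,e')\,x_e\cdot\sigma x_{e'}$, summed over ordered pairs of distinct external slots on a common face. This quantity is purely imaginary.

Finally, put
$$w_S=2^{F_S-n}\,s^{-m}\,(2s)^{2L-|I|-|J|}\,c^It^J .$$

**Theorem 2** (cf. [KRV]). For every $G$, rooted or not, and for independent positive variables $c_l,t_l$,
$$\Delta=\sum_{S:\text{ no even face}}w_S,$$
$$\Delta\,q=s\sum_{S:\text{ exactly one even face }f}w_S\,|X_f|^2\ +\ s\sum_{S:\text{ no even face}}w_S\,\Phi_S .$$

## 3. Proof of Theorem 2

We need one elementary fact. Let $P$ be the signed permutation matrix of a $d$-cycle, and let $\eta$ be the product of its signs, so that $P^d=\eta$. Then
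$$\det(1-P)=1-\eta,\qquad \operatorname{adj}(1-P)=1+P+\dots+P^{d-1}.\tag{3}$$
Indeed, direct expansion gives $\det(1-\zeta P)=1-\eta\zeta^d$. Also $(1-\zeta P)\sum_{r=0}^{d-1}\zeta^rP^r=1-\eta\zeta^d$. This identifies the adjugate as a polynomial in $\zeta$, and we set $\zeta=1$.

The quantities $\Delta$ and $\Sigma$ depend only on $M$. So in this section all variables are scalars, and the rows of $M$ are linear forms in them.

### Step 1. The change of variables

At each vertex put $x_0=-p_\nu/s$. The bracket in (1) becomes $s\sum_{i,j=0}^4W_{ij}\,x_i\cdot\sigma x_j$, with the same formula for $W_{ij}$. With indices modulo 5, put
$$y_h=(Wx)_h=x_{h+1}-x_{h+2}+x_{h+3}-x_{h+4}.$$
For a line $l$ with ends $i,j$, the rows of $M$ belonging to $u_l$ and $v_l$ are
$$U_l=c_lu_l+s(y_i-y_j),\qquad V_l=t_lv_l+s(y_i+y_j).$$
The row of an integrated $p_\nu$ is $-y_0$, taken at $\nu$. The row of an external variable $x_e$ is $sy_e$.

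These formulas show that $A+B$ is invertible. A kernel vector $\xi=(u,v,p)$ satisfies $\xi^tA\xi=0$, so $u=v=0$. With the external variables set to zero, $U_l=V_l=0$ then gives $0=y_i=\pm x_0$ at each line end $i$. Every vertex has a line end, so $p=0$.

Now introduce one variable $a_h$ for each slot by setting $x_h=a_h+a_{h^-}$. By (3), this substitution has determinant $2$ at each vertex. The alternating sum $y_h$ telescopes, so
$$x_h=a_h+a_{h^-},\qquad y_h=a_h-a_{h^-}.\tag{4}$$

### Step 2. The determinant

Consider the following exterior product of $5n$ linear forms:
$$\Theta=\bigwedge_l\,(2\,U_l\wedge V_l)\ \wedge\bigwedge_{p_\nu\text{ integrated}}y_0\ \wedge\bigwedge_{e\text{ external}}x_e .$$
Order the slots as they occur in this product. Modulo the external variables, the rows $U_l,V_l,-y_0$ are obtained by applying $A+B$ to $(u,v,p)$. Since $2u_l\wedge v_l=x_i\wedge x_j$ and $-p_\nu=sx_0$,
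$$\Theta=s^m\Delta\bigwedge_hx_h=2^ns^m\Delta\bigwedge_ha_h.\tag{5}$$

Next expand $\Theta$ by choosing one summand from each of
$$2U_l=c_l(x_i-x_j)+2s(y_i-y_j),\qquad 2V_l=t_l(x_i+x_j)+2s(y_i+y_j).$$
Let $I$ be the set of lines where $c_l$ is chosen, and $J$ the set where $t_l$ is chosen. By (4), the two chosen forms are always $\beta-\gamma$ and $\beta+\gamma$, as follows.

| $l\in I$ | $l\in J$ | $\beta-\gamma$ | $\beta+\gamma$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|
| yes | yes | $x_i-x_j$ | $x_i+x_j$ | $a_i+a_{i^-}$ | $a_j+a_{j^-}$ |
| yes | no | $x_i-x_j$ | $y_i+y_j$ | $a_i-a_{j^-}$ | $a_j-a_{i^-}$ |
| no | yes | $y_i-y_j$ | $x_i+x_j$ | $a_i+a_{j^-}$ | $a_j+a_{i^-}$ |
| no | no | $y_i-y_j$ | $y_i+y_j$ | $a_i-a_{i^-}$ | $a_j-a_{j^-}$ |

Apart from its coefficient, the corresponding term of $2U_l\wedge V_l$ is $\frac12(\beta-\gamma)\wedge(\beta+\gamma)=\beta\wedge\gamma$.

For the state $S=(I,J)$, define the signed permutation matrix $\Pi_S$ by $(\Pi_Sa)_h=\varepsilon_ha_{\pi(h)}$. In all four cases, $\beta$ and $\gamma$ are rows $i$ and $j$ of $1-\Pi_S$. By (4), the remaining factors $y_0$ and $x_e$ of $\Theta$ are its remaining rows. Comparing with (5) gives
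$$2^ns^m\Delta=\sum_S(2s)^{2L-|I|-|J|}\,c^It^J\,\det(1-\Pi_S).\tag{6}$$
The matrix $1-\Pi_S$ has one block for each face. By (3), an odd face contributes a factor $2$ and an even face a factor $0$. This proves the formula for $\Delta$.

### Step 3. The quadratic form

By the definition of the Schur complement, the row $sy_e$ equals $\sum_{e'}\Sigma_{ee'}x_{e'}$ plus a combination of the rows of the integrated variables. So replacing the factor $x_{e'}$ of $\Theta$ by $sy_e$ multiplies $\Theta$ by $\Sigma_{ee'}$.

Expand the modified product as in Step 2. In every state, $y_e$ is row $e$ of $1+\Pi_S$. Cofactor expansion along the replaced row gives
$$2^ns^m\Delta\,\Sigma_{ee'}=s\sum_S(2s)^{2L-|I|-|J|}\,c^It^J\,\big[(1+\Pi_S)\operatorname{adj}(1-\Pi_S)\big]_{ee'}.\tag{7}$$

The matrix in brackets again has one block for each face. The block of a face $f$ contains as a factor the determinants of all other blocks of $1-\Pi_S$. It therefore vanishes unless all other faces are odd. In that case, by (3), it equals
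$$2^{F_S-1}\big[(1+\eta)+2(P+\dots+P^{d-1})\big],$$
where $P$ is the block of $\Pi_S$ on $f$. Its off-diagonal entries are $2^{F_S}\varepsilon(h,h')$. There are two cases.

- If $f$ is even, then $\eta=1$ and $\varepsilon(h,h')=\chi_h\chi_{h'}$. The block is the symmetric matrix $2^{F_S}\chi\chi^t$.
- If $f$ is odd, the diagonal vanishes and $\varepsilon(h,h')\varepsilon(h',h)=-1$. The block is antisymmetric.

Thus the states with exactly one even face give $\Sigma^+$, and the states with no even face give $\Sigma^-$. Substituting (7) into the definition of $q$ completes the proof. ∎

**Example.** For the rooted bubble, with two vertices joined by two lines, the total number of marks is odd. So the states with no even face are those with one face, which keep exactly one line. Summed over its two markings and multiplied by $t_l$, a kept line has weight $2s(1+t_l^2)$, and the other line has weight $(1+4s^2)t_l$. The prefactor is $1/(2s)$. Hence
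$$HU=(1+4s^2)\big[(1+t_1^2)t_2+(1+t_2^2)t_1\big],$$
in agreement with [GR, §5].

## 4. Proof of Theorem 1

### Part (a)

Since $A$ is diagonal, the coefficient of $c^It^J$ in $\Delta$ is $\det B_{\hat I\hat J}$. At $s=1$ this equals $n_{IJ}^2$. Now set $c_l=1/t_l$ in Theorem 2 and multiply by $\prod_l t_l$. This proves (a), and also gives
$$n_{IJ}^2=\begin{cases}2^{2L-|I|-|J|+F_S-n}&\text{if }S=(I,J)\text{ has no even face},\\0&\text{otherwise.}\end{cases}\tag{8}$$

The squares $|Y_{IJ}|^2$ agree term by term with those of [GR, Lemma 4.1]. To see this, take scalar external variables and put $z_\rho=\sum_eM_{\rho e}x_e$ for each integrated variable $\rho$. The external block of $M$ is antisymmetric, so
$$\Delta\;x^t\Sigma x=\det\begin{pmatrix}A+B&z\\-z^t&0\end{pmatrix}.$$
The coefficient of $c^It^J$ is an antisymmetric determinant. It is therefore the square of the Pfaffian $\sum_\rho\pm z_\rho\operatorname{Pf}B_{\hat I\hat J\hat\rho}$, which is their expression.

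### Parts (b) and (c)

Let $G$ be orientable and take $S=(\mathcal L,J)$. The kept lines form $G-J$. Put $\chi_h=(-1)^h$, using the slot numbers $0,\dots,4$. Then
$$\varepsilon_h=\chi_h\chi_{\pi(h)}\quad\text{for every slot except slot 0 of the root.}\tag{9}$$
There are three cases to check.

- A marked corner $h$ has $\pi(h)=h^-$, of opposite parity.
- An unmarked corner $i$ is an end of a kept line $\{i,j\}$. By orientability, $\pi(i)=j^-$ has the same parity as $i$.
- A slot $0$ away from the root is unmarked and is sent to slot $4$, of the same parity.

Slot $0$ of the root is marked, so there the two sides of (9) are opposite. Multiplying around a face, we conclude:

> The root face is odd. Every other face $f$ is even, and $X_f=\sum_{e\in f}(-1)^ex_e$.

So $(\mathcal L,J)$ contributes to $HU$ exactly when $G-J$ has one face, and its contribution is $(2s)^{L-|J|-n+1}t^J$. It enters the sum for $\operatorname{Re}HV$ exactly when $G-J$ has two faces, and its contribution is $(2s)^{L-|J|-n+2}t^J|X_{f_J}|^2$. All other states contribute nonnegative terms. With (2) and (8), this proves (c), and all of (b) except its last inequality.

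Deleting a line multiplies $\pi$ by the transposition of its ends. This merges two faces if the ends lie on different faces, and splits a face otherwise. Consequently, if $J$ is a forest of the dual graph, each face of $G-J$ is the union of the faces of $G$ in one component of that forest. In particular, a dual spanning tree is admissible and has $k_J=0$. This gives the last inequality of (b).

**Comparison with the definitions of [GR].** There, $J$ is admissible if it contains a dual spanning tree, its complement contains a spanning tree $T$, and $(G-J)/T$ has one face. Contracting a tree preserves faces, so the third condition is ours. It implies the other two. A graph with one face is connected. Also, the transpositions of $J$ cannot join faces lying in different components of $J$ in the dual graph.

For $HV$, [GR] number the corners starting from a root leg, which thus lies on the root face. They join this leg to another external leg to form a graph $G'$, and sum over "2-admissible" sets $J\subseteq\mathcal L$. For these sets $G'-J$ has one face, so removing the added line leaves two faces. Their exponent $2g'-k_J$, computed in $G'$, is $L-|J|-n+2$ by (2). So all their terms occur in (c) with the same coefficients, including those indexed by dual trees of $G'$.

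### Part (d)

A spanning subgraph with $r$ faces has at most $r$ components, hence at least $n-r$ lines. Equality holds exactly when it is a forest with $r$ components. Conversely, every such forest has $r$ faces.

The exponent of $s$ in (b) and (c) is $L-|J|-(n-r)$, with $r=1$ and $r=2$ respectively. So at $s=0$ the sums run over complements of spanning trees and of spanning two-trees. These are the Symanzik polynomials.

### Part (e)

The nullity of $1-\Pi_S$ is the number of even faces of $S$. For $S=(\mathcal L,\varnothing)$ this number is $F-1$.

The row space of $1-\Pi_S$ is spanned by the forms chosen in Step 2, together with the factors $y_0$ and $x_e$. Passing from $(\mathcal L,\varnothing)$ to $(I,J)$ changes $L-|I|+|J|$ of these forms, so it raises the rank by at most that number. This number is also the degree in $t$ of the term $(I,J)$. Hence every term of $HU$ has degree at least $F-1$. By (b), this degree is attained.

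Fix a dual spanning tree $T$, rooted at the root face, and keep in (c) only the sets $J=T\setminus\{l\}$ with $l\in T$. For such a set, $X_{f_J}$ is the sum of the $X_f$ over the faces $f$ of $G$ lying beyond $l$ in $T$. These sums determine all $X_f$ with $f$ different from the root face, by a triangular system. So, for some $\kappa>0$ and all small $\lambda$,
$$\frac{\operatorname{Re}HV}{HU}\ \ge\ \frac\kappa\lambda\sum_{f\ne\text{root face}}|X_f|^2 .$$

At least $b-1$ of these linear forms are nonzero, and they involve disjoint sets of external positions. Integration against a Schwartz function therefore gains a factor $O(\lambda^{D(b-1)/2})$. The measure contributes $\lambda^L\,d\lambda/\lambda$. For $D=4$ the total exponent is
$$L-2(F-1)+2(b-1)=4g+2(b-1)+\frac{N-4}2 .$$
This completes the proof of Theorem 1. ∎

### The canonical polynomial

It is also stated in [GR] that, for orientable $G$, the canonical $HU$ has no term with $I=\mathcal L$, and that its leading terms have one more factor of $t$. Both facts follow in the same way.

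Without a root, (9) holds at every slot, so all faces of $(\mathcal L,J)$ are even. These states contribute nothing, and the rank argument shows that every term has degree at least $F$.

To attain degree $F$, start from $(\mathcal L,T)$ with $T$ a dual spanning tree. This state has degree $F-1$ and a single face, which is even. Choose a line $l$ and toggle its membership in either $I$ or $J$. Each choice raises the degree by at most one and splits the face into two, with one end of $l$ on each. The two resulting states differ only in the marks at these two ends. The total number of marks is even, so one of the two states has both faces odd. It contributes a positive term of degree $F$.
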